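# Globally Convergent Indirect Inference for Dynamic Multinomial Probit Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that the multinomial probit model can be estimated by solving convex–concave saddle-point problems, even with unrestricted state dependence and unrestricted covariance across alternatives and periods. We match choice shares, covariate moments and average price responses, with the covariates weighted to a log-concave distribution. These statistics are the gradient of expected maximum utility. Our main theorem states that, once the intercepts are concentrated out, this function is strictly convex in the slopes and strictly concave in the covariances. The binding function of indirect inference is therefore globally invertible, and a simple iteration on unsmoothed simulated choices converges from every starting value. A few Newton steps then give an efficient estimator, provided that the covariates have a density bounded below on some cube. For regular designs and a fixed number of periods, the sample size and the number of iterations are polynomial in the number of alternatives.

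## 1 Introduction

The multinomial probit (MNP) is the standard model of choice among alternatives whose unobserved utilities are correlated. Estimating it raises two difficulties. One is to evaluate a criterion function, since the choice probabilities are high-dimensional integrals. The other is to optimize that criterion, since the likelihood is not concave in the covariance matrix. Simulation methods (McFadden, 1989; Keane, 1994) have largely overcome the first difficulty, but not the second.

Indirect inference (Smith, 1993; Gourieroux, Monfort and Renault, 1993) illustrates the gap. It chooses the parameters so that auxiliary statistics agree on simulated and observed data. Bruins, Duffy, Keane and Smith (2018; henceforth BDKS) smooth the simulated choices, and prove that the resulting sample problem is asymptotically no harder than its population counterpart. How hard the population problem is remains open. They assume that the binding function is injective, their convergence theorem requires a start in a region free of spurious solutions, and their Monte Carlo searches start at the true parameter.

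This paper shows that, for suitable auxiliary statistics, the population problem is convex–concave. It is classical that the social surplus, or expected maximum utility, is convex in mean utilities and that its gradient is the vector of choice probabilities. Its gradient with respect to the covariance matrix is also observable, as a matrix of average price responses. The surplus is neither convex nor concave in the covariance matrix. We prove that it becomes *strictly concave* once the intercepts adjust to hold the choice shares fixed (Theorem 4.1). This holds for the covariances between periods as well as those within a period, under arbitrary state dependence.

There are three consequences.

1. The binding function is injective and has a nonsingular Jacobian on the whole parameter space (Theorem 4.2).
2. An iteration that only simulates choices and compares statistics converges geometrically from every starting value. Newton steps from its output attain the Cramér–Rao bound (Theorems 4.3 and 4.4).
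3. For regular designs and a fixed number of periods, the sample size and the number of iterations are polynomial in the number of alternatives, even if the covariates are bounded (Theorem 4.5).

We know of no earlier guarantee of this kind for the MNP with covariates and unrestricted covariance, even with one period. Section 2 describes the model, Section 3 the estimator, and Section 4 the results. Proofs are in Appendices A–D. Throughout, $|\cdot|$ is the Euclidean or Frobenius norm.

## 2 The model

We observe $n$ independent and identically distributed individuals, each choosing among $J\ge2$ alternatives in periods $t=1,\dots,T$. Put $m=J-1$. Let $e_1,\dots,e_m$ be the standard basis of $\mathbb R^m$, and set $e_J=0$ and $e_{jk}=e_j-e_k$. Utilities relative to alternative $J$, and choices, are given by

$$
u_t=a_t(y_{<t})+z_t+X_tb_t+\varepsilon_t,\qquad y_t=\operatorname*{argmax}_{e\in\{e_1,\dots,e_J\}}e'u_t. \tag{2.1}
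$$

The intercept $a_t(h)\in\mathbb R^m$ is an unrestricted function of the choice history $h=y_{<t}$. The covariates are $x=(z_1,\dots,z_T,w)\in\mathbb R^{d_x}$. The vector $z_t\in\mathbb R^m$ contains one alternative-specific regressor, such as minus the price, whose coefficient fixes the scale of utility. The $m\times d_t$ matrix $X_t$ is linear in $w$, and $X_tb$ vanishes identically only if $b=0$. The errors $(\varepsilon_1,\dots,\varepsilon_T)\sim N(0,\Sigma)$ are independent of $x$, and $\Sigma$ is any positive definite matrix.

The parameters introduced in period $t$ are

$$
\beta_t=(\alpha_t,\sigma_t),\qquad \alpha_t=(a_t,b_t),\qquad \sigma_t=(\Sigma_{t1},\dots,\Sigma_{tt}),
$$

where $\Sigma_{tr}=\operatorname{cov}(\varepsilon_t,\varepsilon_r)$. Let $\mathrm B$ be the set of all $\beta=(\beta_1,\dots,\beta_T)$ with $\Sigma\succ0$, and let $\beta_0$ be the true value. We write $\Sigma_{\le t}$ for the covariance matrix of the first $t$ periods.

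For $T=1$ this is the static MNP. For $T>1$ it allows both state dependence and serially correlated heterogeneity, whose separation is the problem posed by Heckman (1981). Models 1 and 2 of BDKS are submodels after rescaling, and their Model 4 reduces to (2.1) by Remark 3.2.

## 3 Indirect inference as a saddle-point problem

### 3.1 The auxiliary statistics

Our statistics are averages over a *design density* $f$ for $x$. The econometrician chooses $f$, and it need not be the density of the observed covariates. Let $s=(s_1,\dots,s_T)=-\nabla_z\log f$, and let $E_f$ denote expectation when $x\sim f$. The following is maintained throughout.

**Assumption D (design).**

- **D1.** $f$ is a continuously differentiable density on $\mathbb R^{d_x}$. For some $\Omega\succ0$, the function $-\log f(x)-\frac12x'\Omega^{-1}x$ is convex, the value $+\infty$ being allowed.
- **D2.** $E_f|s|^2<\infty$.

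Gaussian densities qualify. So does the density proportional to $\prod_i(1-x_i^2)_+^2$, which can be shifted and rescaled to any cube.

The statistics for period $t$ have the same dimension as $\beta_t$:

$$
q_t(y,x)=\Big(\,\big(1\{y_{<t}=h\}\,y_t\big)_h,\ \ X_t'y_t\,;\ \ (y_ts_r')_{r<t},\ \ \tfrac14(y_ts_t'+s_ty_t')\Big). \tag{3.1}
$$

The first two blocks correspond to $\alpha_t$ and the last two to $\sigma_t$. Stack the $q_t$ into $q$. The *binding function* is $\theta(\beta)=E_fq(y,x)$, with $y$ generated at $\beta$. Its block $\theta_t$ depends only on $\beta_{\le t}$. Define the social surplus

$$
\Psi_t(\beta)=E_f\,\varphi(u_t),\qquad \varphi(u)=\max_{j\le J}e_j'u .
$$

**Proposition 3.1.** *$\Psi_t$ is smooth on $\mathrm B$, and $\theta_t=\nabla_{\beta_t}\Psi_t$.*

Given the earlier parameters, matching $\theta_t(\beta)$ to $\theta_t(\beta_0)$ thus means finding a stationary point of

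$$
\mathcal L_t(\beta_t)=\Psi_t(\beta_{0,<t},\beta_t)-\langle\beta_t,\theta_t(\beta_0)\rangle. \tag{3.2}
$$

*Remark 3.1.* The matrix $E_fy_ts_r'$ is the average derivative of the period-$t$ choice probabilities with respect to $z_r$. If $f$ is Gaussian, it is the coefficient on $z_r$ in the linear regression of $y_t$ on $(1,x)$. Our statistics are thus close to the linear probability models used by BDKS.

*Remark 3.2.* Suppose that $z_t$ enters as $D_tz_t$, with $D_t$ diagonal and nonsingular. By Appendices A and B.1, $E_fy_ts_t'$ equals $HD_t$, where $H$ is symmetric with positive diagonal and negative off-diagonal entries. This determines $D_t$ up to positive scale, so it can be absorbed into $z_t$.

### 3.2 Estimating the statistics

**Proposition 3.2.**

1. *Suppose that the covariates have a known density $f_0$, with $f/f_0$ bounded. Then $\hat\theta=n^{-1}\sum_i(f/f_0)(x_i)\,q(y_i,x_i)$ satisfies $\hat\theta-\theta(\beta_0)=O_p(n^{-1/2})$.*
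2. *Suppose only that the covariates have a density bounded away from zero on a known cube. Let $f$ be the product density above, fitted to that cube. Divide the cube into equal cells with sides of order $n^{-1/(d_x+2)}$, and let $\hat p(y\mid x)$ be the frequency of the choice path $y$ in the cell containing $x$. Then $\hat\theta=\sum_yE_f[q(y,x)\hat p(y\mid x)]$ is consistent for $\theta(\beta_0)$.*

### 3.3 The estimator

Draw $N$ covariate vectors from $f$, and $N$ independent standard normal vectors, and hold them fixed. Let $\tilde\theta(\beta)$ be the average of $q$ over the choices simulated from these draws, using the Cholesky factor of $\Sigma$. This is a step function of $\beta$. We never differentiate it, so it needs no smoothing.

Let $\Delta_t=I_t\otimes(I_m+\mathbf 1\mathbf 1')$, the covariance matrix of differenced independent standard normal shocks. Define the compact convex set

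$$
\mathfrak S_t(\kappa)=\{\Sigma_{\le t}:\ \Sigma_{\le t}\succeq\kappa^{-1}\Delta_t,\ \ e_{jk}'\Sigma_{rr}e_{jk}\le\kappa\ \text{ for all }r\le t,\ j<k\}.
$$

For $\kappa\ge3$, let $\mathrm B_\kappa$ consist of the $\beta$ with $|a_t|_\infty\le\kappa$ and $|b_t|\le\kappa$ for all $t$, and $\Sigma\in\mathfrak S_T(\kappa/2)$. Every point of $\mathrm B$ lies in some $\mathrm B_\kappa$.

The estimator treats the periods in turn. Given $\hat\beta_{<t}$, let

$$
\mathcal A_t=\{\alpha_t:|a_t|_\infty\le R,\ |b_t|\le\kappa\},\qquad
\mathcal S_t=\{\sigma_t:(\hat\Sigma_{<t},\sigma_t)\in\mathfrak S_t(\kappa)\}.
$$

The set $\mathcal S_t$ contains $(0,\dots,0,\kappa^{-1}\Delta_1)$, so it is not empty. Start anywhere in $\mathcal A_t\times\mathcal S_t$, and repeat $M$ times the simultaneous update

$$
\alpha\leftarrow\Pi_{\mathcal A_t}\big[\alpha-\gamma_1(\tilde\theta_{t,\alpha}-\hat\theta_{t,\alpha})\big],\qquad
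\sigma\leftarrow\Pi_{\mathcal S_t}\big[\sigma+\gamma_2(\tilde\theta_{t,\sigma}-\hat\theta_{t,\sigma})\big]. \tag{3.3}
$$

Here $\tilde\theta_t$ is evaluated at $(\hat\beta_{<t},\alpha,\sigma)$ and $\Pi$ denotes projection. The last iterate is $\hat\beta_t$.

The rule lowers the intercept of an alternative that is chosen too often in the simulation. It raises variances when simulated choices respond too strongly to prices. Each iteration needs one Cholesky factorization, one pass through the simulated sample, and the two projections. The second projection is a semidefinite least-squares problem.

### 3.4 Related literature

Existing convergence results are local, use a global search, or assume the global structure that we prove. BDKS and Frazier, Oka and Zhu (2019) make derivatives of the criterion available. Forneron (2023) combines local steps with a global search, and Forneron and Zhong (2023) obtain global convergence under an assumed global rank condition. Among recent methods based on simulated scores, Lee et al. (2026) work under local conditions, and Frazier, Loaiza-Maya and Nibbering (2026) assume global concavity of the log-likelihood. Ding et al. (2024) discuss the nonconvexity of the probit likelihood.

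Polynomial guarantees are known for related problems. Cherapanamjeri et al. (2025) learn a static probit without covariates from choices among varying triples of alternatives. Kalavasis et al. (2026) estimate a Gaussian mean, with known covariance, from data coarsened by a convex partition.

Several of our econometric ingredients are classical. Convex duality in mean utilities, for a *given* error distribution, goes back to McFadden (1981); see Galichon and Salanié (2022). Average derivatives are due to Stoker (1986), and reweighting regressors to a convenient distribution to Ruud (1986). The regressor $z_t$ provides the exclusion restriction stressed by Keane (1992). The use of lagged covariates to detect state dependence follows Chamberlain (1984).

Our main tool is the matrix Brascamp–Lieb inequality of Cordero-Erausquin (2019), which builds on Raufi (2013). We use it to prove a Poincaré inequality on the set where two alternatives tie. Inequalities of this type express the stability of Gaussian soap-bubble partitions (Milman and Neeman, 2022; Milman and Xu, 2025). With one period and no covariates, our concavity statement concerns the value of a semi-discrete optimal transport problem. A statement of that kind appears, in work on spherical partitions, in the recent preprint arXiv:2612.13811, and we claim no priority for that case. What we add is the treatment of covariates and choice histories, strict concavity in the covariances between periods, and the consequences for estimation.

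## 4 Asymptotic and computational properties

### 4.1 Curvature of the social surplus

Fix $t$, and let subscripts denote second derivatives of $\Psi_t$ with respect to the components of $\beta_t$. Concentrating out the intercepts replaces $\Psi_{\sigma\sigma}$ by

$$
\mathcal C_t=\Psi_{\sigma\sigma}-\Psi_{\sigma a}\Psi_{aa}^{-1}\Psi_{a\sigma}.
$$

Write $z_t+X_tb_t=\Lambda_t(b_t)x$, and put $v_{t,jk}=e_{jk}'(\Sigma_{tt}+\Lambda_t\Omega\Lambda_t')e_{jk}$. Let $\tau_{jk}>0$ be the density of a tie for first place between $j$ and $k$ in period $t$, defined formally in Appendix B.1.

**Theorem 4.1 (curvature).** *At every $\beta\in\mathrm B$, and for every $t$:*

1. *$\Psi_{\alpha\alpha}$ is positive definite;*
2. *$\mathcal C_t$ is negative definite, and in each direction $\dot\sigma=(\dot\Sigma_{t1},\dots,\dot\Sigma_{tt})$,*

$$
\mathcal C_t[\dot\sigma,\dot\sigma]\le-\frac14\sum_{j<k}\frac{\tau_{jk}}{v_{t,jk}}\,\big(e_{jk}'\dot\Sigma_{tt}e_{jk}\big)^2. \tag{4.1}
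$$

*Remark 4.1.* Take $J=2$ and $T=1$, and let $p$ be the density of $z+Xb+\varepsilon$. Then $\Psi_{\sigma\sigma}=\frac14p''(-a)$, which changes sign, whereas $\mathcal C=\frac14p(-a)(\log p)''(-a)$. In this case concavity is equivalent to log-concavity of $p$, and (4.1) is an equality for a Gaussian design. So neither the adjustment of the intercepts nor the shape restriction on $f$ can simply be dropped.

### 4.2 Global invertibility of the binding function

**Theorem 4.2 (invertibility).**

1. *For each $\beta_0\in\mathrm B$, the minimum $W_t(b_t,\sigma_t)=\min_{a_t}\mathcal L_t$ is attained. The function $W_t$ is strictly convex in $b_t$ and strictly concave in $\sigma_t$. Its only stationary point is $(b_{0t},\sigma_{0t})$.*
2. *The map $\theta$ is injective on $\mathrm B$, and its Jacobian is nonsingular everywhere. Hence, for any positive definite weight matrix, $\beta_0$ is the only stationary point of the population Wald criterion.*

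*Remark 4.2.* BDKS assume these properties in their conditions R4 and GN. For the statistics (3.1) they hold on the whole parameter space. In particular, state dependence and serial correlation are separately identified by as many moments as there are parameters, computed on an arbitrarily small cube of covariate values.

### 4.3 Convergence from arbitrary starting values

The sampling and simulation errors are summarized by

$$
\delta_n=|\hat\theta-\theta(\beta_0)|+\sup_{\beta\in\mathrm B}|\tilde\theta(\beta)-\theta(\beta)|.
$$

**Theorem 4.3 (global convergence).** *There are $R,\gamma_1,\gamma_2,C>0$ and $\rho<1$, depending only on $\kappa$, $f$ and the specification of the model, such that*

$$
|\hat\beta-\beta_0|\le C(\delta_n+\rho^M) \tag{4.2}
$$

*for every $\beta_0\in\mathrm B_\kappa$, every realization of the data and draws, and all starting values. Moreover, $E\sup_\beta|\tilde\theta(\beta)-\theta(\beta)|=O(N^{-1/2})$.*

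In case 1 of Proposition 3.2, $\hat\beta$ is therefore $n^{1/2}$-consistent with $N=n$ draws and $O(\log n)$ iterations.

Restrictions such as constant slopes or autoregressive errors are imposed at a second stage. Consider a three times continuously differentiable submodel $\vartheta\mapsto\beta(\vartheta)$, with $\beta_0=\beta(\vartheta_0)$ for an interior $\vartheta_0$. Suppose that its Jacobian has full column rank at $\vartheta_0$, and that it has a left inverse $\iota$ on $\mathrm B$ that is continuous at $\beta_0$. The unrestricted model is the case $\beta(\vartheta)=\vartheta$.

**Theorem 4.4 (efficiency).** *Suppose that $\beta_0\in\mathrm B_\kappa$, that $E|x|^6<\infty$, and that the covariates have a density bounded away from zero on a known cube. Compute $\hat\beta$ as in Proposition 3.2(2) and Theorem 4.3, with $N,M\to\infty$. Let $\hat\vartheta$ result from at least $\log_2\log_2n$ Newton–Raphson steps on the log-likelihood, beginning at $\iota(\hat\beta)$. Then the Fisher information $\mathcal I$ is nonsingular and, whatever the starting values in (3.3),*

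$$
n^{1/2}(\hat\vartheta-\vartheta_0)\rightsquigarrow N(0,\mathcal I^{-1}).
$$

*Remark 4.3.* The second stage is standard (Robinson, 1988), and we assume that it uses exact likelihood derivatives. Its consistent starting value is what has been lacking. In stationary submodels $\iota$ may use only the first few periods. Two periods suffice for Models 1 and 2 of BDKS, however long the panel.

### 4.4 Many alternatives

We now let $J$ and $d=\max_td_t$ grow, with $T$ fixed.

**Assumption P (regular design).** For a constant $\kappa'$:

- **P1.** The covariates have density $f$, with $E_fx=0$ and $E_f(|s|^2+\sum_t|X_t|^2)\le(J+d)^{\kappa'}$.
- **P2.** For all $t,j,k$ and $|b|\le\kappa$, we have $e_{jk}'\Lambda_t(b)\Omega\Lambda_t(b)'e_{jk}\le\kappa'$ and $E_fX_t'X_t\succeq I/\kappa'$.

For example, Assumption P holds, with $\kappa'$ depending only on $T$ and $\kappa$, when the entries of all the $z_t$ and $X_t$ are independent with density proportional to $(1-x^2)_+^2$.

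**Theorem 4.5 (polynomial complexity).** *Under Assumption P there is a $c=c(T,\kappa,\kappa')$ such that the quantities $R$, $1/\gamma_1$, $1/\gamma_2$, $C$ and $1/(1-\rho)$ in Theorem 4.3 can all be taken below $(J+d)^c$. If $\hat\theta$ is the sample mean of $q$, $N=n$ and $M\ge(J+d)^c\log n$, then for every $\beta_0\in\mathrm B_\kappa$,*

$$
E\sup_{\text{starting values}}|\hat\beta-\beta_0|\le(J+d)^c\,n^{-1/2}.
$$

*Remark 4.4.* Here the score $s$ is known, as it is in a choice experiment. If it is estimated, the resulting error enters (4.2) through $\delta_n$.

## 5 Conclusion

The nonconvexity of probit estimation can be removed by the choice of auxiliary statistics. Matching shares, covariate moments and average price responses gives one convex–concave problem per period. This yields global identification, global convergence, efficiency after a few Newton steps, and polynomial complexity in the number of alternatives.

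The results have limits. They do not say that the likelihood is unimodal. The exponent in Theorem 4.5 is not optimized and depends on $T$, and we report no numerical experiments. Random coefficients and unobserved initial choices, as in Model 3 of BDKS, are not covered, because they destroy the log-concavity that the proof uses.

## Appendix A. Proofs of Propositions 3.1 and 3.2

For a history $h=(h_1,\dots,h_{t-1})$ and $r\le t$, put

$$
u_r^h=a_r(h_{<r})+z_r+X_rb_r+\varepsilon_r .
$$

Let $1_h$ indicate that $h_r$ maximizes $e'u_r^h$ for every $r<t$. Ties have probability zero, so $1_h=1\{y_{<t}=h\}$ almost surely, and

$$
\Psi_t=\sum_hE_f[1_h\varphi(u_t^h)].
$$

*Proof of Proposition 3.1.* Given $x$, the term for $h$ is $G_h(v,\Sigma)$, the convolution of a fixed function of linear growth with a Gaussian density. Here $v=(v_1,\dots,v_t)$ is the conditional mean of $(u_1^h,\dots,u_t^h)$. Differentiating the Gaussian density proves smoothness, since $f$ has all moments by D1.

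We have $\nabla_{v_t}G_h=E[1_hy_t\mid x]$, which gives the derivatives in $a_t$ and $b_t$. The Gaussian density satisfies the heat equation, so

$$
\frac{\partial G_h}{\partial\Sigma_{tr}}=\frac{\partial^2G_h}{\partial v_t\partial v_r'}\quad(r<t),\qquad
\frac{\partial G_h}{\partial\Sigma_{tt}}=\frac12\frac{\partial^2G_h}{\partial v_t\partial v_t'}.
$$

Differentiation in $v_r$ is differentiation in $z_r$. Summing over $h$ and integrating by parts gives

$$
\sum_hE_f\frac{\partial^2G_h}{\partial v_t\partial v_r'}=E_f\frac{\partial E[y_t\mid x]}{\partial z_r'}=E_fy_ts_r' .
$$

The integration by parts is valid because $E[y_t\mid x]$ and its gradient are bounded, while $f$ and $\nabla_zf$ are integrable. For $r=t$ this matrix is symmetric, which yields the last block of (3.1). ∎

*Proof of Proposition 3.2.* In case 1, $\hat\theta$ is an unbiased average of terms with finite variance. In case 2, $qf$ is bounded and the choice probabilities are Lipschitz in $x$. Each cell has expected count at least of order $n^{2/(d_x+2)}$. With $\hat p=0$ on empty cells, the mean absolute error of $\hat p$ is therefore $O(n^{-1/(d_x+2)})$, uniformly on the cube. ∎

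## Appendix B. Proof of Theorem 4.1

### B.1 The Hessian in terms of ties

Let $\Gamma$ be the lower triangular Cholesky factor of $\Sigma_{\le t}$, with block rows $\Gamma_1,\dots,\Gamma_t$. Then $\varepsilon_r=\Gamma_r\eta$, with $\eta\in\mathbb R^{mt}$ standard normal. Put $\xi=(x,\eta)$ and $\Xi=\operatorname{diag}(\Omega,I)$. Every $u_r^h$ is affine in $\xi$, so $\{1_h=1\}$ is a convex polyhedron $\mathcal K_h$.

Let $\nu_{jk}$ be surface measure on $\{u:e_j'u=e_k'u=\varphi(u)\}$, divided by $|e_{jk}|$. The gradient of $\varphi$ jumps by $e_{jk}$ across this face. Hence, as distributions,

$$
\nabla^2\varphi=\sum_{j<k}e_{jk}e_{jk}'\,\nu_{jk}.
$$

Given $\xi_-=(x,\eta_1,\dots,\eta_{t-1})$, the vector $u_t^h$ has a Gaussian density $\phi(\cdot\mid\xi_-)$ and determines $\eta_t$. Define the *tie measures* by

$$
\int\psi\,d\mu_{jk}^h=E_f\Big[1_h\int\psi(\xi)\,\phi(u\mid\xi_-)\,\nu_{jk}(du)\Big].
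$$

Let $\tau^h_{jk}$ be the mass of $\mu_{jk}^h$, and set $\tau_{jk}=\sum_h\tau_{jk}^h$. The mass is positive conditionally on each $x$.

We shall use logistic smoothing, as BDKS do, but only as a device of proof. Let

$$
\varphi_\lambda(u)=\lambda\log\sum_j\exp(e_j'u/\lambda),\qquad H_\lambda=\nabla^2\varphi_\lambda\succ0 .
$$

If $\psi$ is $C^1$, with $\psi$ and $\nabla\psi$ polynomially bounded, then

$$
E_f[1_h\,\psi(\xi)H_\lambda(u_t^h)]\to\sum_{j<k}e_{jk}e_{jk}'\int\psi\,d\mu_{jk}^h\qquad(\lambda\downarrow0). \tag{B.1}
$$

To see this, condition on $\xi_-$ and integrate by parts once in $u$. Then use that $\nabla\varphi_\lambda\to\nabla\varphi$ boundedly and almost everywhere.

Call an $\mathbb R^m$-valued function of $\xi$ *admissible* if it is smooth with bounded first and second derivatives. For admissible $F$ and $G$, with Jacobians $DF$ and $DG$, define

$$
\langle F,G\rangle_h=\sum_{j<k}\int(e_{jk}'F)(e_{jk}'G)\,d\mu_{jk}^h,\qquad
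\mathcal E_h(F,G)=\sum_{j<k}\int e_{jk}'DF\,\Xi\,DG'e_{jk}\,d\mu_{jk}^h,
$$

$$
\mathcal Q_h(F)=\mathcal E_h(F,F)-\min_{c\in\mathbb R^m}\langle F-c,F-c\rangle_h .
$$

**Lemma B.1.** *Given a direction $\dot\beta_t=(\dot a,\dot b,\dot\sigma)$, let $B$ be the $m\times mt$ matrix with $B\Gamma_r'=\dot\Sigma_{tr}$ for $r<t$ and $B\Gamma_t'=\frac12\dot\Sigma_{tt}$. Put $F_h=\dot a(h)+X_t\dot b+B\eta$. Then*

$$
\partial^2\Psi_t[\dot\beta_t,\dot\beta_t]=\sum_h\big\{\langle F_h,F_h\rangle_h-\mathcal E_h(B\eta,B\eta)\big\}.
$$

*Proof.* Define $\Psi^\lambda$ with $\varphi_\lambda$ in place of $\varphi$. Since $|\varphi_\lambda-\varphi|\le\lambda\log J$, and derivatives can be placed on the Gaussian density, the derivatives of $\Psi^\lambda$ converge to those of $\Psi_t$.

Replace $(a_t,b_t,\Gamma_t)$ by $(a_t+\delta\dot a,\ b_t+\delta\dot b,\ \Gamma_t+\delta B)$. This leaves $1_h$ unchanged and adds $\delta F_h$ to $u_t^h$. It moves $\sigma_t$ to $\sigma_t+\delta\dot\sigma+\delta^2(0,\dots,0,BB')$. Differentiating twice at $\delta=0$ gives

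$$
\sum_hE_f[1_hF_h'H_\lambda F_h]=\partial^2\Psi^\lambda[\dot\beta_t,\dot\beta_t]+2\operatorname{tr}\Big(\frac{\partial\Psi^\lambda}{\partial\Sigma_{tt}}BB'\Big).
$$

By the heat equation, $2\,\partial\Psi^\lambda/\partial\Sigma_{tt}=\sum_hE_f[1_hH_\lambda]$. Now apply (B.1). ∎

Taking $\dot b=0$ and minimizing over $\dot a$ yields

$$
\mathcal C_t[\dot\sigma,\dot\sigma]=-\sum_h\mathcal Q_h(B\eta). \tag{B.2}
$$

### B.2 A Poincaré inequality on the ties

Let $g$ be a $C^2$ function from $\mathbb R^p$ to the positive definite $m\times m$ matrices. For an $m\times p$ matrix $P$ with columns $P_i$, set

$$
\mathcal N_g(P)=\Big|g^{-1/2}\sum_i(\partial_ig)P_i\Big|^2-\sum_{i,l}P_i'(\partial_i\partial_lg)P_l .
$$

We use the following result.

**Matrix Brascamp–Lieb inequality** (Cordero-Erausquin, 2019). *Suppose that $\int|g|<\infty$ and that $\mathcal N_g\ge0$ everywhere. Then for every $C^1$ map $F:\mathbb R^p\to\mathbb R^m$ with $\int F'gF<\infty$,*

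$$
\min_c\int(F-c)'g(F-c)\le\int\sup_P\{2\operatorname{tr}(P'g\,DF)-\mathcal N_g(P)\}. \tag{B.3}
$$

The next lemma is a real-variable form of the classical curvature computation for the Fubini–Study metric.

**Lemma B.2.** *If $u(\xi)$ is affine and $g=H_\lambda\circ u$, then $\mathcal N_g\ge0$.*

*Proof.* The chain rule gives $\mathcal N_{H\circ u}(P)=\mathcal N_H(P\,Du')$. By rescaling, it suffices to treat $H=H_1$ and an $m\times m$ matrix $P$.

Let $Y$ equal $e_j$ with probability proportional to $\exp(e_j'u)$. The derivatives of $\varphi_1$ are the cumulants of $Y$, and in particular $H=\operatorname{var}Y$. Put $A=\frac12(P+P')$ and $Z=(Y-EY)'A(Y-EY)$. The formulas for third and fourth cumulants give

$$
\sum_i(\partial_iH)P_i=\operatorname{cov}(Y,Z),\qquad
\sum_{i,l}P_i'(\partial_i\partial_lH)P_l=\operatorname{var}Z-2\operatorname{tr}(AHAH).
$$

The values of $Y$ are affinely independent, so every function of $Y$ is affine in $Y$. Hence $\operatorname{var}Z=\operatorname{cov}(Z,Y)H^{-1}\operatorname{cov}(Y,Z)$, and $\mathcal N_H(P)=2\operatorname{tr}(AHAH)\ge0$. ∎

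**Proposition B.3.** *$\mathcal Q_h(F)\ge0$ for every admissible $F$.*

*Proof.* By D1 and the convexity of $\mathcal K_h$, the density of $\xi$ multiplied by $1_h$ equals $e^{-U}$, where

$$
U=\tfrac12\xi'\Xi^{-1}\xi+U_0
$$

and $U_0$ is proper, convex and lower semicontinuous. Write $U_0=\sup_iL_i$ for a sequence of affine functions $L_i$, and set

$$
U_n=\tfrac12\xi'\Xi^{-1}\xi+n^{-1}\log\sum_{i\le n}e^{nL_i}.
$$

Then $U_n$ is smooth, $\nabla^2U_n\succeq\Xi^{-1}$, and $U_n\to U$ pointwise. Also $U_n\ge\frac12\xi'\Xi^{-1}\xi+L_1$.

Let $H=H_\lambda(u_t^h(\xi))$, which is bounded, and let $g=e^{-U_n}H$. On expanding $\mathcal N_g$, the terms involving $\nabla U_n$ cancel. This leaves

$$
\mathcal N_g(P)=e^{-U_n}\mathcal N_H(P)+\operatorname{tr}(P'gP\,\nabla^2U_n)\ge\operatorname{tr}(P'gP\,\Xi^{-1}),
$$

by Lemma B.2. The supremum in (B.3) is therefore at most $\operatorname{tr}(g\,DF\,\Xi\,DF')$. Letting $n\to\infty$, dominated convergence gives

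$$
\min_cE_f[1_h(F-c)'H_\lambda(F-c)]\le E_f[1_h\operatorname{tr}(H_\lambda\,DF\,\Xi\,DF')].
$$

Now let $\lambda\downarrow0$ and use (B.1). In both limits we minimize a quadratic in $c$ whose coefficients converge and whose limiting Hessian is positive definite, so the minima converge. ∎

By (B.2), this proves $\mathcal C_t\preceq0$. Strictness follows by perturbing $F$ near the ties and near the boundary of $\mathcal K_h$.

### B.3 Strictness

Throughout this section $F=B\eta$, with $B$ as in Lemma B.1.

**Lemma B.4.** $\displaystyle\mathcal Q_h(F)\ge\frac14\sum_{j<k}\frac{\tau_{jk}^h}{v_{t,jk}}\,(e_{jk}'\dot\Sigma_{tt}e_{jk})^2$.

*Proof.* Write $u=u_t^h$. For a symmetric matrix $A$, let $G_\delta=\delta A\,\nabla\varphi_1(u/\delta)$. As $\delta\downarrow0$, $G_\delta\to0$ uniformly, and $DG_\delta=AH_1(u/\delta)Du$ stays bounded.

At $\mu_{jk}^h$-almost every point only $j$ and $k$ attain the maximum, and there $H_1(u/\delta)\to\frac14e_{jk}e_{jk}'$. Applying Proposition B.3 to $F-G_\delta$ and passing to the limit gives

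$$
\min_c\langle F-c,F-c\rangle_h\le\sum_{j<k}\tau_{jk}^h\,\big|\Xi^{1/2}(DF-c_{jk}Du)'e_{jk}\big|^2,\qquad c_{jk}=\tfrac14e_{jk}'Ae_{jk}.
$$

The map $A\mapsto(c_{jk})_{j<k}$ is a linear bijection, so each term may be minimized separately. Since

$$
e_{jk}'DF\,\Xi\,Du'e_{jk}=\tfrac12e_{jk}'\dot\Sigma_{tt}e_{jk},\qquad e_{jk}'Du\,\Xi\,Du'e_{jk}=v_{t,jk},
$$

the claim follows. ∎

**Lemma B.5.** *Let $r<t$, $h_r=e_i$ and $l\ne i$. Put $\ell=e_{il}'u_r^h$ and $\chi=\dot\Sigma_{tr}e_{il}$. For every $\delta>0$,*

$$
\big[v_{r,il}\,\mathcal Q_h(F)\big]^{1/2}\ge|\chi|\Big[\mathrm e^{-1}\min_{j<k}\mu_{jk}^h(\ell\le\delta)\Big]^{1/2}-\delta\,\mathcal E_h(F,F)^{1/2}. \tag{B.4}
$$

*Proof.* We may assume $\chi\neq0$. On $\mathcal K_h$ we have $\ell\ge0$. Choose an admissible $G$ equal to $-\delta\mathrm e^{-\ell/\delta}\chi$ on $\{\ell\ge0\}$, and put

$$
I_\delta=\sum_{j<k}(e_{jk}'\chi)^2\int\mathrm e^{-\ell/\delta}\,d\mu_{jk}^h>0 .
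$$

We have $DF\,\Xi\,D\ell'=B\Gamma_r'e_{il}=\chi$ and $D\ell\,\Xi\,D\ell'=v_{r,il}$. Using $\mathrm e^{-2\ell/\delta}\le\mathrm e^{-\ell/\delta}$ on $\mathcal K_h$, we obtain

$$
\mathcal E_h(F,G)=I_\delta,\qquad \mathcal Q_h(G)\le\mathcal E_h(G,G)\le v_{r,il}I_\delta,\qquad \langle G,G\rangle_h\le\delta^2I_\delta .
$$

Let $c_F$ attain the minimum in $\mathcal Q_h(F)$. By Proposition B.3, $\langle F-c_F,F-c_F\rangle_h\le\mathcal E_h(F,F)$. The bilinear form associated with $\mathcal Q_h$ therefore satisfies

$$
\mathcal Q_h(F,G)=\mathcal E_h(F,G)-\langle F-c_F,G\rangle_h\ge I_\delta-\delta\,[I_\delta\,\mathcal E_h(F,F)]^{1/2}.
$$

The form is positive semidefinite, so Cauchy–Schwarz bounds the left side by $[\mathcal Q_h(F)v_{r,il}I_\delta]^{1/2}$. Divide by $I_\delta^{1/2}$. To finish, use $\sum_{j<k}(e_{jk}'\chi)^2\ge|\chi|^2$ to bound $I_\delta$ from below. ∎

*Proof of Theorem 4.1.* For part 1, take $B=0$ in Lemma B.1. The resulting form is nonnegative. It vanishes only if $\dot a(h)+X_t\dot b=0$ for every $h$ and $f$-almost every $x$, which forces $\dot a=0$ and $\dot b=0$.

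Inequality (4.1) follows from (B.2) and Lemma B.4. Suppose now that $\mathcal C_t[\dot\sigma,\dot\sigma]=0$, so that $\mathcal Q_h(F)=0$ for every $h$. Then $\dot\Sigma_{tt}=0$ by (4.1).

The vector $(u_1^h,\dots,u_t^h)$ has a positive continuous density. Also $\{\ell=0\}$ defines a facet of the cone of utilities in which $e_i$ is chosen. Hence $\mu_{jk}^h(\ell\le\delta)\ge c\delta$ for some $c>0$ and all $\delta\le1$. If $\chi\ne0$, the right side of (B.4) is then positive for small $\delta$, a contradiction. So $\dot\Sigma_{tr}e_{il}=0$ for all $l\neq i$. These vectors $e_{il}$ span $\mathbb R^m$, so $\dot\Sigma_{tr}=0$. ∎

## Appendix C. Proofs of Theorems 4.2–4.4

*Proof of Theorem 4.2.* The function $a\mapsto\mathcal L_t(a,b_{0t},\sigma_{0t})$ is strictly convex and stationary at $a_{0t}$. It therefore tends to infinity with $|a|$. Since $\varphi$ is Lipschitz, changing $(b,\sigma)$ changes $\mathcal L_t$ by an amount bounded in $a$. Hence a unique minimizer $a(b,\sigma)$ exists for each $(b,\sigma)$. It is smooth by the implicit function theorem.

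The Hessian of $W_t$ in $b$ is a Schur complement in $\Psi_{\alpha\alpha}$, and so is positive definite. Its Hessian in $\sigma$ is $\mathcal C_t\prec0$. The domain of $\sigma$ is convex, so every stationary point is a saddle point. For two saddle points,

$$
W_t(b,\sigma)\le W_t(b^*,\sigma)\le W_t(b^*,\sigma^*)\le W_t(b,\sigma^*)\le W_t(b,\sigma),
$$

and strictness forces them to coincide. This proves part 1.

If $\theta(\beta)=\theta(\beta_0)$, part 1 gives $\beta_t=\beta_{0t}$ by induction on $t$. The Jacobian of $\theta$ is block triangular, with diagonal blocks $\nabla^2_{\beta_t}\Psi_t$. Eliminating $a$ from such a block leaves a symmetric matrix with one positive definite and one negative definite diagonal block. Such a matrix is nonsingular. The gradient of the Wald criterion thus vanishes only where $\theta(\beta)=\theta(\beta_0)$. ∎

The next lemma is a perturbation bound for gradient descent–ascent with two step sizes. It asks for no regularity of the errors.

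**Lemma C.1.** *Let $\mathcal A$ and $\mathcal S$ be compact and convex, with $\mathcal A\times\mathcal S$ of diameter at most $D$. Let $\mathcal L$ be smooth near this set and stationary at a point $(\alpha_0,\sigma_0)$ in it. Suppose that, on this set, $\|\nabla^2\mathcal L\|\le L$ and $\mathcal L_{\alpha\alpha}\succeq\varrho I$. Suppose also that $\Phi(\sigma)=\min_{\mathcal A}\mathcal L(\cdot,\sigma)$ is $\varrho$-strongly concave.*

*Put $K=L/\varrho$, $\gamma_1=1/L$, $\gamma_2=1/(18K^4L)$ and $\rho=1-1/(72K^5)$. Run $M$ steps of projected descent in $\alpha$ and ascent in $\sigma$, with gradient errors of norm at most $\delta$. Then*

$$
|\alpha-\alpha_0|+|\sigma-\sigma_0|\le16K^3D\rho^M+576K^8\delta/L .
$$

*Proof.* The minimizer $\alpha(\sigma)$ is $K$-Lipschitz by strong convexity, and $\alpha(\sigma_0)=\alpha_0$. By Danskin's theorem, $\nabla\Phi(\sigma)=\nabla_\sigma\mathcal L(\alpha(\sigma),\sigma)$. This gradient is $2KL$-Lipschitz and vanishes at $\sigma_0$.

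Let $p=|\sigma-\sigma_0|$, $o=|\alpha-\alpha(\sigma)|$ and $\zeta=\gamma_2L$. Since $\zeta\le1/(4K^3)$,

$$
|\sigma+\gamma_2\nabla\Phi(\sigma)-\sigma_0|^2\le(1-2\zeta/K+4K^2\zeta^2)p^2\le\big(1-\zeta/(2K)\big)^2p^2 .
$$

The gradient actually used in the $\sigma$-step differs from $\nabla\Phi$ by at most $Lo+\delta$. That step therefore has length at most $\zeta(2Kp+o+\delta/L)$. The exact $\alpha$-step contracts toward $\alpha(\sigma)$ by the factor $1-1/K$. Projections are nonexpansive, so the updated values satisfy

$$
p^+\le\big(1-\tfrac{\zeta}{2K}\big)p+\zeta(o+\delta/L),\qquad
o^+\le\big(1-\tfrac1K\big)o+\delta/L+K\zeta(2Kp+o+\delta/L).
$$

Put $V=p+o/(8K^3)$. Using $K\zeta+8K^3\zeta\le1/(2K)$, we obtain

$$
V^+\le\big(1-\tfrac\zeta{4K}\big)p+\big(1-\tfrac1{2K}\big)\frac{o}{8K^3}+\frac\delta L\le\rho V+\frac\delta L .
$$

Iterate this, noting that $V\le2D$ initially and that $|\alpha-\alpha_0|+p\le o+(K+1)p\le8K^3V$. ∎

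*Proof of Theorem 4.3.* We choose the constants, apply Lemma C.1 period by period, and then bound the simulation error.

*Step 1: the constants.* Fix the earlier parameters at their true values. Let $|b|\le\kappa$ and $\Sigma_{\le t}\in\mathfrak S_t(2\kappa)$. At $a(b,\sigma)$, the first-order conditions say that every event $\{y_{<t}=h,\ y_t=e_k\}$ has its true probability. This includes $k=J$, because the probability of $h$ is unchanged. Hence, for all $j\neq k$,

$$
P_f(e_{kj}'u_t^h\ge0)\ge p_{\min}, \tag{C.1}
$$

where $p_{\min}>0$ is the smallest probability of a choice path under $f$, over $\beta_0\in\mathrm B_\kappa$. The left side tends to zero uniformly as $e_{jk}'a(h)\to\infty$. So there is an $R\ge\kappa$ with $|a(b,\sigma)|_\infty\le R$ throughout.

Consider the compact set of parameters $\beta_{\le t}$ with intercepts bounded by $R$, slopes bounded by $\kappa$, and $\Sigma_{\le t}\in\mathfrak S_t(2\kappa)$. By Theorem 4.1 and continuity, there are $L$ and $\varrho>0$ such that on this set, for every $t$,

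$$
\|\partial\theta_t\|\le L,\qquad \Psi_{\alpha\alpha}\succeq\varrho I,\qquad \mathcal C_t\preceq-\varrho I. \tag{C.2}
$$

It follows that $\min_{\mathcal A_t}\mathcal L_t=\min_{|b|\le\kappa}W_t(b,\cdot)$ is $\varrho$-strongly concave, being a minimum of such functions.

*Step 2: induction on $t$.* Let $\epsilon=|\hat\beta_{<t}-\beta_{0,<t}|$, and suppose first that $\epsilon\le1/(4\kappa)$. Then $\|\hat\Sigma_{<t}-\Sigma_{0,<t}\|\le1/(2\kappa)$. Since $\Delta_t\succeq I$, we have $\sigma_{0t}\in\mathcal S_t$. For the same reason, $(\Sigma_{0,<t},\sigma)\in\mathfrak S_t(2\kappa)$ for every $\sigma\in\mathcal S_t$.

The vector $\tilde\theta_t-\hat\theta_t$ in (3.3) is within $\delta_n+L\epsilon$ of $\nabla\mathcal L_t$. Lemma C.1 therefore gives

$$
|\hat\beta_t-\beta_{0t}|\le C'(\rho^M+\delta_n+\epsilon).
$$

If $\epsilon>1/(4\kappa)$, the same bound holds once $C'$ exceeds $4\kappa$ times the diameter of the compact set in Step 1. Induction proves (4.2).

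*Step 3: simulation error.* Each coordinate of $q$ at the simulated choices is a sum of at most $J^T$ terms $\psi(x)1\{y_{\le t}(\beta)=\bar y\}$. Here $\bar y$ is a fixed path, and $\psi\in L^2(f)$ does not depend on $\beta$.

Each such event is an intersection of at most $mT$ half-spaces in $z$, $\eta$ and the entries of the $X_r$. The class of these events has VC dimension $\mathcal V$ polynomial in $J$, $T$ and $d$. By Theorems 2.6.7 and 2.14.1 of van der Vaart and Wellner (1996), the expected uniform deviation of each term is at most a universal constant times $(\mathcal V\,E_f\psi^2/N)^{1/2}$. ∎

*Proof of Theorem 4.4.* Proposition 3.2 and Theorem 4.3 give $\iota(\hat\beta)\to\vartheta_0$ in probability, uniformly over starting values.

We next bound the likelihood derivatives. Locally uniformly in $\beta$, every path has probability $p(y\mid x)\ge\exp[-C(1+|x|^2)]$. Splitting the integral at $|\varepsilon|=C'(1+|x|)$ then gives $E[|\varepsilon|^k\mid y,x]\le C_k(1+|x|)^k$. A derivative of $p$ of order $k$, divided by $p$, is the conditional expectation of a polynomial of degree at most $2k$ in $(x,\varepsilon)$. So the derivatives of $\log p$ of order $k\le3$ are bounded near $\vartheta_0$ by $C(1+|x|)^{2k}$. These bounds are integrable, and the score is square integrable.

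If $\mathcal I$ were singular, some nonzero direction $\dot\beta$ would leave all choice probabilities stationary, almost everywhere on the cube. Then $\partial\theta(\beta_0)\dot\beta=0$, contradicting Theorem 4.2.

By Theorems 5.41 and 5.42 of van der Vaart (1998), the likelihood equations have a consistent root $\vartheta^*$ with the stated limit distribution. With probability tending to one, the inverse Hessian and the third derivatives of the average log-likelihood are bounded on a fixed neighborhood of $\vartheta_0$. The Newton errors $\epsilon_k=|\vartheta^{(k)}-\vartheta^*|$ then satisfy $C\epsilon_{k+1}\le(C\epsilon_k)^2$, with $C\epsilon_0\le\frac12$. For $k\ge\log_2\log_2n$ this gives $C\epsilon_k\le1/n$. ∎

## Appendix D. Proof of Theorem 4.5

Here $c$ denotes constants that depend only on $(T,\kappa,\kappa')$ and may change from line to line. We bound $R$, $L$ and $1/\varrho$ in (C.1) and (C.2).

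We use two standard facts about $f$. Each linear function $p'x$ is sub-Gaussian with variance proxy $p'\Omega p$ (Ledoux, 2001, Chapter 5). Each affine function $\zeta$ of $x$ satisfies $E\zeta^4\le C_0(E\zeta^2)^2$, with $C_0\ge1$ universal (Borell, 1974).

By the first fact and P2, for any given slopes bounded by $\kappa$, the event

$$
\mathcal G=\{|z_r+X_rb_r|_\infty\le c\sqrt{\log J}\ \text{ for all }r\le t\}
$$

has probability at least $1-1/(4C_0)$.

**Lemma D.1.** *Let $U=v+\varepsilon\in\mathbb R^{mt}$, with $\operatorname{var}\varepsilon=\Sigma\in\mathfrak S_t(2\kappa)$ and $v$ fixed, $|v|_\infty\le R'\le c\sqrt{\log J}$. Prescribe a best alternative in each period. In at most two periods, also prescribe a second-best alternative and its utility gap, a number in $[0,1]$. Then the joint density of the gaps at these values, multiplied by the conditional probability of the prescribed rankings, is at least $J^{-c}$. If no gap is prescribed, the probability of the rankings is at least $J^{-c}$.*

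*Proof.* Choose $A=c\sqrt{\log J}$ so that, with probability at least $3/4$, we have $|e_{jk}'\varepsilon_r|<A$ for all $r,j,k$. We do so by a union bound. The bound remains valid after conditioning on linear forms in $\varepsilon$ being zero, since this keeps the mean at zero and reduces variances.

Consider the $Jt$ undifferenced mean utilities, with alternative $J$ at zero. Raise each prescribed best alternative to the level $R'+A+1$. Raise each prescribed second-best alternative to that level minus its gap. This shift has at most $T+2$ nonzero entries, each at most $c\sqrt{\log J}$.

Let $g$ be the differenced shift. Then $g'\Delta_t^{-1}g$ is at most the squared norm of the undifferenced shift. Hence $g'\Sigma^{-1}g\le c\log J$.

Write $U=v+g+\tilde\varepsilon$. The density of $\tilde\varepsilon$ is the $N(0,\Sigma)$ density multiplied by

$$
\exp\big(-g'\Sigma^{-1}\tilde\varepsilon-\tfrac12g'\Sigma^{-1}g\big).
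$$

The gaps take their prescribed values exactly when at most two linear forms in $\tilde\varepsilon$ vanish. Under $N(0,\Sigma)$ these forms have variances at most $2\kappa$, so their joint density at zero is at least $1/c$.

Conditionally on their vanishing, $g'\Sigma^{-1}\tilde\varepsilon\le0$ with probability at least $1/2$. So with probability at least $1/4$ this holds and all differences $|e_{jk}'\tilde\varepsilon_r|$ are below $A$. On that event the rankings are as prescribed, and the multiplier is at least $J^{-c}$. ∎

*Proof of Theorem 4.5.*

*The radius $R$.* Lemma D.1, applied at $\beta_0$ conditionally on $x\in\mathcal G$, gives $p_{\min}\ge J^{-c}$. By the sub-Gaussian bound, the left side of (C.1) is at most $\exp[-(e_{jk}'a(h))^2/c]$ when $e_{jk}'a(h)>0$. So we may take $R=c\sqrt{\log J}$.

Lemma D.1 now applies throughout the set in (C.2). Conditionally on any $x\in\mathcal G$, each tie measure has mass at least $J^{-c}$. For $\ell$ as in Lemma B.5, integrating over the gap in period $r$ gives

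$$
\tau_{jk}^h\ge J^{-c},\qquad \mu_{jk}^h(\ell\le\delta)\ge J^{-c}\delta\quad(0<\delta\le1). \tag{D.1}
$$

*Convexity.* For affine $\zeta$, Cauchy–Schwarz and the fourth-moment bound give $E_f[\zeta^21_{\mathcal G}]\ge\frac12E_f\zeta^2$. Apply Lemma B.1 with $B=0$, keeping only the pairs $(j,J)$. By P1 and P2,

$$
\Psi_{\alpha\alpha}[\dot\alpha,\dot\alpha]\ge J^{-c}\sum_hE_f|\dot a(h)+X_t\dot b|^2\ge J^{-c}|\dot\alpha|^2 .
$$

*Concavity.* Let $|\dot\sigma|=1$. All the $v_{r,jk}$ are at most $c$. If $|\dot\Sigma_{tt}|^2\ge\frac12$, then some $|e_{jk}'\dot\Sigma_{tt}e_{jk}|$ is at least $J^{-c}$. In this case (4.1) and (D.1) give $\mathcal C_t[\dot\sigma,\dot\sigma]\le-J^{-c}$.

Otherwise, some $\dot\Sigma_{tr}$ with $r<t$ has a column $l$ of squared norm at least $1/(2TJ)$. Choose a history with $h_r=e_J$, so that $-\chi$ in Lemma B.5 is this column. Since $\Sigma_{\le t}\succeq I/(2\kappa)$, we have $|B|^2\le2\kappa$ and $\tau_{jk}^h\le c$. Hence $\mathcal E_h(F,F)\le J^c$. By (B.4) and (D.1), for some constant $c_1\geq0$,

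$$
[c\,\mathcal Q_h(F)]^{1/2}\ge J^{-c_1}\delta^{1/2}-J^{c_1}\delta .
$$

Taking $\delta=J^{-4c_1}/4$ gives $\mathcal Q_h(F)\ge J^{-c}$. By (B.2) and Proposition B.3, we conclude that $\varrho\ge J^{-c}$.

*Smoothness.* A derivative of $\theta_t$ is a sum over at most $J^T$ paths. Each term is the expectation of $q_t$, times the indicator of the path, times a Gaussian score. The scores are blocks of $\Sigma^{-1}\varepsilon$, possibly multiplied by $X_r'$, or blocks of $\Sigma^{-1}\varepsilon\varepsilon'\Sigma^{-1}-\Sigma^{-1}$. Cauchy–Schwarz, P1 and $\|\Sigma^{-1}\|\le2\kappa$ give $L\le(J+d)^c$.

*Conclusion.* The diameter of the parameter set is at most $(J+d)^c$. Lemma C.1 and the $T$-step induction in the proof of Theorem 4.3 therefore give polynomial bounds on all the constants in (4.2).

By P1, $E|\hat\theta-\theta(\beta_0)|^2\le(J+d)^c/n$. Step 3 of the same proof then gives $E\delta_n\le(J+d)^cn^{-1/2}$. Finally, $\rho^M\le n^{-1/2}$ for the stated $M$, and the result follows from (4.2). ∎
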